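\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\integral}[2]{\int\!{#1}\,\mathrm{d}{#2}}

\begin{document}
\title{Dynamics and Lipschitz tests: a short proof that isolated
invariant measures are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Hoyrup and Rojas proved that if a map is computable outside a
set $D$, then the isolated invariant measures in a recursively compact
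class of measures vanishing on $D$ are computable. We give a short proof
of this theorem, and of its uniform version, directly from the
definitions. A program for the map is rewritten as a list of explicit
Lipschitz functions whose integrals detect every failure of invariance.
The transfer operator is never computed, and no result of computable
measure theory is used.

We also show by an example that, in the uniform version, the isolating
ball has to be understood as a closed ball.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The long-term statistics of a dynamical system are encoded in its
invariant measures, and they may be within reach of computation even when
individual orbits are unpredictable. It is therefore natural to ask when
such a measure can be approximated by an algorithm, with a guaranteed
error.

Computable analysis gives a meaning to this question. One fixes a dense
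sequence of ``ideal'' points in a metric space $X$. Finitely many of
them, with rational weights, form an ``ideal'' element of the space
$PM(X)$ of Borel probability measures. A measure is computable when a
program can produce ideal measures as close to it as requested. A Borel
map $T:X\to X$ acts on $PM(X)$ through its transfer operator $L_T$, and
the invariant measures are the solutions of $L_T\mu=\mu$.

\begin{problem}\label{probl}
Given a program for $T$, valid outside a set $D$ of singularities, find
a program for an invariant measure of $T$.
\end{problem}

Galatolo, Hoyrup and Rojas \cite{GHR} showed that this may be impossible,
even for a circle map without singularities. They also proved the
following general positive result (see Theorem \ref{main} below).

\medskip
\noindent\textbf{Theorem A} (\cite{GHR}). \textit{Let $T$ be a Borel
self-map of a computable metric space $X$, computable on $X\setminus D$.
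Let $V\subset PM(X)$ be a recursively compact set all of whose elements
vanish on $D$. If $\mu$ is an isolated point, for the weak topology, of
the set of invariant measures belonging to $V$, then $\mu$ is
computable.}
\medskip

Here $V$ should be thought of as a class of regular measures. The space
$X$ need not be compact, and $D$ need not be closed or effectively
described. It may even contain all the ideal points. The theorem is also
uniform: one algorithm finds $\mu$ from $T$, $V$ and an isolating ball,
and the ball can be omitted if $V$ contains no other invariant measure.

The proof in \cite{GHR} shows that $L_T$ is computable on the measures
vanishing on $D$, and then finds $\mu$ as an isolated zero of
$\nu\mapsto W(\nu,L_T\nu)$, where $W$ is the Wasserstein distance. It
draws three tools from the theory developed in \cite{HR}:
\begin{enumerate}
\item the characterization of computability in $PM(X)$ through the
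integrals of an enumeration of all nonnegative lower semi-computable
functions;
\item the extension to $X$ of functions which are lower semi-computable
on $X\setminus D$;
\item an algorithm for the distance $W$.
\end{enumerate}
The first is the most substantial, and it comes in \cite{HR} after a
study of the Prokhorov metric, of its effective equivalence with $W$, and
of measures as valuations. The survey \cite{GHRs} follows the same route.
For maps computable everywhere, the effective closedness of the set of
invariant measures is by now a standard tool, see
\cite[Proposition 2.15]{GH}. A direct argument for probabilistic cellular
automata with a unique invariant measure is given in
\cite[Proposition 2.2]{MST}, and maps computable on an open subset of a
recursively compact space are studied in \cite{BHLS}.

We prove Theorem A, with its uniformity, using none of (1)--(3). The idea
is a substitution. A program for $T$ supplies ideal points $b_i$ and
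explicit Lipschitz bounds $c_i(x)\geq d(Tx,b_i)$, with $\inf_i c_i(x)=0$,
for all $x\notin D$. A measure $\nu$ vanishing on $D$ turns out to be
invariant exactly when
\[
\int\min_{i\leq k}\bigl(q_i+d(x,b_i)\bigr)\,\mathrm{d}\nu(x)
\ \leq\
\int\min_{i\leq k}\bigl(q_i+c_i(x)\bigr)\,\mathrm{d}\nu(x)
\]
for all finite lists $q_0,\dots,q_k$ of rationals. The proof takes the
triangle inequality and one passage to the limit. Neither $T$ nor $D$
appears in these inequalities and both integrands are Lipschitz, so a
violation can be certified on a whole ball of measures by evaluating a
finite sum at its center. We then discard balls until what is left of $V$
is small.

Several ingredients are borrowed. The final search is the usual argument
that a recursively compact singleton is a computable point, also used in
\cite{GHR}. Testing measures against an enumerated family of Lipschitz
functions follows G\'acs \cite{G}. Minima of the form
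$\min_i(q_i+d(x,b_i))$ come from the McShane--Whitney extension formula
\cite{McS}, and with a general cost in place of $d$ they are the
$c$-transforms of semi-discrete optimal transport (see \cite{LS}).
One-sided inequalities have been used to express invariance for
set-valued maps \cite{MA} and, in a computable setting, in \cite{BHLS}.
Our contribution is the combination of Lemmas \ref{bounds} and
\ref{formula}, which replaces all of (1)--(3).

\subsection{Plan of the paper}
Sections \ref{prelim} and \ref{meas} fix the definitions and recall two
classical facts about $W$. The whole proof is in Section \ref{DS}.
Section \ref{example}, which the proof does not use, explains why the
isolating ball is taken closed.

\section{Preliminaries on computability}\label{prelim}

A set of finite objects is \defin{recursively enumerable} (r.e.) if some
algorithm lists its elements. To compute a real number means to produce
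rational approximations of it with any requested precision. A strict
inequality between computed reals, when true, is thus confirmed in finite
time. The notions below are those of \cite{GHR}.

\subsection{Computable metric spaces}

\begin{definition}
A \defin{computable metric space} is a complete metric space $(X,d)$ with
a dense sequence $(s_i)_{i\in\N}$ of \defin{ideal points}, such that
$d(s_i,s_j)$ can be computed from $i$ and $j$. An \defin{ideal ball} is
an open ball $B(s,r)$, specified by an ideal center $s$ and a rational
radius $r>0$. A point is \defin{computable} if the ideal balls containing
it form an r.e.\ set.
\end{definition}

To approximate a computable point within $\varepsilon$, one waits for a
ball of radius at most $\varepsilon$ to be listed and returns its center.

\begin{definition}\label{compmap}
A map $T:X\to X$ is \defin{computable on} $X\setminus D$ if there is an
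r.e.\ set $E$ of pairs of ideal balls such that, for every $x\notin D$
and every ideal ball $B$,
\[
Tx\in B\iff x\in B'\text{ for some }B'\text{ with }(B',B)\in E.
\]
A \defin{description} of $T$ is a program listing $E$.
\end{definition}

\subsection{Recursively compact sets}

\begin{definition}
A compact set is \defin{recursively compact} if its finite covers by
ideal balls form an r.e.\ set. A \defin{description} of it is a program
listing these covers.
\end{definition}

\section{Computable measures}\label{meas}

As in \cite{GHR}, the structure on $PM(X)$ is defined from a bounded
metric. We fix $X$ and an integer $M\geq1$ with $d\leq M$; unbounded
spaces reduce to this case by Remark \ref{unbounded}. The Wasserstein
distance is
\[
W(\lambda,\nu)=\sup\Bigl\{\integral{f}{\lambda}-\integral{f}{\nu}\ :\
f:X\to\R\text{ is $1$-Lipschitz}\Bigr\}\leq M.
\]
The \defin{ideal measures} are the finite rational convex combinations of
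Dirac masses at ideal points. They play the role of ideal points in
$(PM(X),W)$, and this defines ideal balls, computable points and
recursively compact sets in that space.

We need two classical facts, neither of which concerns algorithms.
\begin{itemize}
\item $W$ is a metric and induces the weak topology. See
\cite[Section 11.3]{Du}, where this is proved for the bounded Lipschitz
distance $\beta$, and note that $\beta\leq W\leq(M+1)\beta$.
\item Ideal measures are dense. Indeed, sending each point to a nearest
one among $s_0,\dots,s_k$ moves $\nu$ by at most
$\int\min_{i\leq k}d(x,s_i)\,\mathrm{d}\nu(x)$, which tends to $0$. The
resulting weights can then be approximated by rationals.
\end{itemize}

By a \defin{test} we mean a Lipschitz function $h:X\to\R$, given by an
integer Lipschitz constant $\ell_h\geq1$ and a program computing $h(s_j)$
from $j$. Computable constants and the functions $d(\cdot,s_i)$ are
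tests. Rational linear combinations, minima and maxima of finitely many
tests are tests, obtained effectively from the given ones. If $\sigma$ is
an ideal measure, then $\integral{h}{\sigma}$ is a finite sum and can be
computed. By the definition of $W$,
\begin{equation}\label{lip}
\Bigl|\integral{h}{\nu}-\integral{h}{\sigma}\Bigr|
\leq\ell_h\,W(\nu,\sigma)\qquad\text{for all }\nu\in PM(X).
\end{equation}

\begin{remark}\label{unbounded}
If $d$ is unbounded, replace it by $\min(d,1)$. Balls of radius at most
$1$ are unchanged, and any ideal $d$-ball $B(s,r)$ is the union of the
r.e.\ family of ideal balls $B(s',r')$ with $r'\leq1$ and
$d(s,s')+r'<r$. So Definition \ref{compmap} is unaffected. One may
instead equip $PM(X)$ with the Prokhorov metric, as in \cite{HR}. That
metric is unchanged by the truncation and is effectively equivalent to
$W$ \cite[Section 4.1]{HR}, so it gives the same computable measures and
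the same recursively compact sets.
\end{remark}

\section{Dynamical systems and invariant measures}\label{DS}

Let $T:X\to X$ be a Borel map. Its \defin{transfer operator} is given by
$L_T\nu(A)=\nu(T^{-1}A)$, so that
$\integral{f}{L_T\nu}=\integral{f\circ T}{\nu}$ for bounded Borel $f$.
The measure $\nu$ is \defin{invariant} if $L_T\nu=\nu$.

\subsection{The transfer operator}

We first put the information contained in a description of $T$ in
Lipschitz form.

\begin{definition}
A sequence $(b_i,c_i)_{i\in\N}$ of ideal points $b_i$ and tests $c_i$
\defin{locates} $T$ at $x$ if
\[
d(Tx,b_i)\leq c_i(x)\ \text{ for all }i,
\qquad\text{and}\qquad \inf_i c_i(x)=0.
\]
\end{definition}

For example, the sequence $(s_i,d(\cdot,s_i))$ locates the identity map
at every point.

\begin{lemma}\label{bounds}
Let $T$ be computable on $X\setminus D\neq\emptyset$. From a description
of $T$ one can compute a sequence which locates $T$ at every $x\notin D$.
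\end{lemma}

\begin{proof}
For each pair $(B(a,r),B(b,\varepsilon))\in E$ and each integer $n\geq1$,
list the point $b$ together with the test
\[
c(x)=\max\bigl\{\varepsilon,\ M+n\,(d(x,a)-r)\bigr\}.
\]
Let $x\notin D$. If $x\in B(a,r)$ then $d(Tx,b)<\varepsilon\leq c(x)$,
and otherwise $d(Tx,b)\leq M\leq c(x)$. Next, given a rational
$\varepsilon>0$, take an ideal ball $B(b,\varepsilon)$ containing $Tx$.
It is paired in $E$ with some $B(a,r)$ containing $x$, and for this pair
$c(x)=\varepsilon$ once $n$ is large.
\end{proof}

Given a sequence $(b_i,c_i)$ and a finite list $q=(q_0,\dots,q_k)$ of
real numbers, put
\begin{equation}\label{fg}
f_q(x)=\min_{i\leq k}\bigl(q_i+d(x,b_i)\bigr),\qquad
g_q(x)=\min_{i\leq k}\bigl(q_i+c_i(x)\bigr).
\end{equation}
For rational $q$ these functions are tests. The following formula is the
heart of the proof.

\begin{lemma}\label{formula}
Let $\lambda,\nu\in PM(X)$. If $(b_i,c_i)$ locates $T$ at $\nu$-almost
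every point, then
\[
W(\lambda,L_T\nu)=
\sup_q\Bigl(\integral{f_q}{\lambda}-\integral{g_q}{\nu}\Bigr),
\]
where $q$ ranges over the nonempty finite lists of rationals.
\end{lemma}

\begin{proof}
Call $S$ the supremum. Each $f_q$ is $1$-Lipschitz and
$f_q\circ T\leq g_q$ holds $\nu$-a.e., so $S\leq W(\lambda,L_T\nu)$.

For the converse, note that allowing real lists does not change $S$,
since moving each $q_i$ by at most $\delta$ moves $f_q$ and $g_q$ by at
most $\delta$. Let $f$ be $1$-Lipschitz and take $q_i=f(b_i)$ for
$i\leq k$. Then $f_q\geq f$. Moreover, for $\nu$-almost every $x$,
\[
q_i+c_i(x)\leq f(Tx)+d(Tx,b_i)+c_i(x)\leq f(Tx)+2c_i(x),
\]
and hence $g_q\leq f\circ T+2\min_{i\leq k}c_i$ holds $\nu$-a.e.
Therefore
\[
S\geq\integral{f}{\lambda}-\integral{f\circ T}{\nu}
-2\integral{\min_{i\leq k}c_i}{\nu}.
\]
As $k\to\infty$ the last integral tends to $0$ by dominated convergence,
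$c_0$ being bounded. Taking the supremum over $f$ gives
$S\geq W(\lambda,L_T\nu)$.
\end{proof}

\subsection{Computing isolated invariant measures}

Let $\mu\in V\subset PM(X)$ be invariant. We say that an ideal ball
$B(\sigma_0,r_0)$ \defin{isolates} $\mu$ in $V$ if the set of invariant
$\nu\in V$ with $W(\nu,\sigma_0)\leq r_0$ is exactly $\{\mu\}$. By the
two facts recalled in Section \ref{meas}, such a ball exists whenever
$\mu$ is weakly isolated among the invariant measures in $V$. Theorem A
is thus contained in the following uniform statement.

\begin{theorem}\label{main}
Let $T$ be computable on $X\setminus D$, and let $V\subset PM(X)$ be
recursively compact, with $\nu(D)=0$ for all $\nu\in V$. If the ideal
ball $B(\sigma_0,r_0)$ isolates the invariant measure $\mu$ in $V$, then
$\mu$ is computable. A single algorithm produces a program for $\mu$ from
this ball and descriptions of $T$ and $V$.
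\end{theorem}

\begin{proof}
Since $\mu(D)=0$, we have $D\neq X$. Define $f_q$ and $g_q$ by \eqref{fg}
from the sequence of Lemma \ref{bounds}, and put
$e_q(x)=\min_{i\leq k}(q_i+d(x,s_i))$. Let $H$ be the r.e.\ family of
tests
\[
f_q-g_q\qquad\text{and}\qquad e_q-\integral{e_q}{\sigma_0}-r_0
\qquad(q\text{ rational}).
\]
Let $\nu\in V$. Applying Lemma \ref{formula} to $T$ with the pair of
measures $(\nu,\nu)$, and to the identity map with the pair
$(\nu,\sigma_0)$, we get
\begin{equation}\label{key}
\sup_{h\in H}\integral{h}{\nu}
=\max\bigl\{W(\nu,L_T\nu),\ W(\nu,\sigma_0)-r_0\bigr\}.
\end{equation}
This number is zero for $\nu=\mu$ and positive for every other
$\nu\in V$.

Call an ideal ball $B(\sigma,r)$ \emph{excluded} if
$\integral{h}{\sigma}>\ell_h r$ for some $h\in H$. The excluded balls
form an r.e.\ set. None of them contains $\mu$, because \eqref{lip} would
then give $\integral{h}{\mu}>0$.

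On the other hand, every $\nu\in V\setminus\{\mu\}$ lies in an excluded
ball. Indeed, by \eqref{key} there are $h\in H$ and a rational $r>0$ with
$\integral{h}{\nu}>2\ell_h r$. Choose an ideal $\sigma$ with
$W(\nu,\sigma)<r$. Then $B(\sigma,r)$ contains $\nu$, and it is excluded
by \eqref{lip}.

As $V$ is compact, it follows that for every ideal ball $B$,
\[
\mu\in B\iff
B\text{ and finitely many excluded balls together cover }V.
\]
The balls $B$ satisfying the right-hand side are listed by running the
description of $V$ alongside the enumeration of the excluded balls. This
is a program for $\mu$, built effectively from the data.
\end{proof}

\begin{remark}
If $\mu$ is the only invariant measure in $V$, no ball has to be
supplied, since $B(\delta_{s_0},M)$ isolates it.
\end{remark}

\section{An open isolating ball is not enough}\label{example}

Our definition of an isolating ball requires uniqueness in the
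corresponding \emph{closed} ball, as does the argument for isolated zeros
in \cite{GHR}. This is immaterial for Theorem A, but the uniform
statement depends on it.

\begin{proposition}
Let $X=[0,1]$, with the rationals as ideal points, and let $T$ be the
identity. There is no algorithm which, given a description of a
recursively compact set $V$ having exactly one invariant measure in the
open ball $B(\delta_1,1)$, computes that measure.
\end{proposition}

\begin{proof}
All measures are invariant, and
$W(\sigma,\delta_x)=\int|x-y|\,\mathrm{d}\sigma(y)$, which is rational
when $\sigma$ is ideal and $x$ is rational. To a Turing machine associate
$V=\{\delta_0,\delta_1\}$ if it never halts, and
$V=\{\delta_0,\delta_{2^{-t}}\}$ if it halts at step $t\geq1$. A finite
family of ideal balls covers $V$ if and only if, for some $t\geq1$, one
of the following holds:
\begin{itemize}
\item the machine halts at step $t$, and the family covers $\delta_0$ and
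$\delta_{2^{-t}}$;
\item the machine has not halted by step $t$, the family covers
$\delta_1$, and one of its balls $B(\sigma,r)$ satisfies
$W(\sigma,\delta_0)+2^{-t}<r$.
\end{itemize}
So a description of $V$ can be computed from the machine. The set
$V\cap B(\delta_1,1)$ has a single element. It is $\delta_1$ if the
machine never halts, and it is at distance at least $1/2$ from $\delta_1$
otherwise. Approximating it with an error less than $1/4$ would decide
the halting problem.
\end{proof}

\begin{thebibliography}{BHLS25}

\bibitem[BHLS25]{BHLS} I. Binder, Q. He, Z. Li, X. Shi.
\emph{Computable thermodynamic formalism}. arXiv:2512.01259 (2025).

\bibitem[Du02]{Du} R. M. Dudley. \emph{Real Analysis and Probability}.
Cambridge University Press (2002).

\bibitem[G05]{G} P. G\'acs. \emph{Uniform test of algorithmic randomness
over a general space}. Theoret. Comput. Sci. 341 (2005), 91--137.

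\bibitem[GHR11a]{GHR} S. Galatolo, M. Hoyrup, C. Rojas. \emph{Dynamics
and abstract computability: computing invariant measures}. Discrete
Contin. Dyn. Syst. 29 (2011), 193--212. We refer to the version
arXiv:0903.2385 (March 2009).

\bibitem[GHR11b]{GHRs} S. Galatolo, M. Hoyrup, C. Rojas. \emph{Dynamical
systems, simulation, abstract computation}. arXiv:1101.0833 (2011).

\bibitem[GH26]{GH} L. Gayral, M. Hoyrup. \emph{Computable ergodic
optimisation}. arXiv:2607.11404 (2026).

\bibitem[HR09]{HR} M. Hoyrup, C. Rojas. \emph{Computability of
probability measures and Martin-L\"of randomness over metric spaces}.
Inform. and Comput. 207 (2009), 830--847. arXiv:0709.0907.

\bibitem[LS17]{LS} B. L\'evy, E. Schwindt. \emph{Notions of optimal
transport theory and how to implement them on a computer}.
arXiv:1710.02634 (2017).

\bibitem[MST17]{MST} I. Marcovici, M. Sablik, S. Taati. \emph{Ergodicity
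of some classes of cellular automata subject to noise}. arXiv:1712.05500
(2017).

\bibitem[McS34]{McS} E. J. McShane. \emph{Extension of range of
functions}. Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem[MA99]{MA} W. Miller, E. Akin. \emph{Invariant measures for
set-valued dynamical systems}. Trans. Amer. Math. Soc. 351 (1999),
1203--1225.

\end{thebibliography}
\end{document}
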